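\documentclass[a4paper,12pt]{article}
\usepackage[margin=3cm,footskip=1cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\mathbb{L}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssum}{\sideset{}{^\pm}\sum}
\DeclareMathOperator{\Err}{Err}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Local estimation of the intrinsic volumes of convex bodies from grey-scale images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Local algorithms for black-and-white images recover no intrinsic volume of convex bodies except the volume. Svane showed that blurred grey-scale images do better: they give the surface area and, for sets without edges, the integrated mean curvature. She asked whether the list stops there. We show that for convex bodies in $\R^d$ and Gaussian blur it does. Each of $V_d$, $V_{d-1}$ and $V_{d-2}$ has a local estimator with H\"older continuous weights that converges for every convex body and every position of the lattice. For $q\le d-3$, every local estimator of $V_q$ with piecewise H\"older weights has a worst case asymptotic bias of at least $100\%$ on convex polytopes, however large its window. On polytopes of bounded complexity and bounded elongation, all intrinsic volumes can be estimated locally.
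\end{abstract}

\section{Introduction}
A local algorithm moves a window of fixed size over a digital image, assigns a weight to what it sees at each position, and adds up the weights. Its cost is proportional to the number of pixels, and this has made it the standard way of measuring the intrinsic volumes $V_0,\dots,V_d$ of an object in $\R^d$. The basic theoretical question is which $V_q$ can be recovered in this way as the resolution increases.

For black-and-white images the answer is discouraging. Extending work of Kampf \cite{kampf}, Svane \cite{svbw} proved that on convex polytopes only the volume has an asymptotically unbiased local estimator, and that the worst case bias is at least $100\%$ when $q\le d-2$. Convergent methods for sets with edges and corners exist \cite{cc,hks,hkp}, but they use neighbourhoods containing an unbounded number of pixels.

In \cite{sv}, Svane defined local algorithms for images blurred by a point spread function (PSF) and found that the blur is an advantage. For rotation invariant PSFs she obtained asymptotically unbiased estimators of $V_{d-1}$ on a large class of sets. For $V_{d-2}$ she obtained the same on $r$-regular sets, which have no edges, when the PSF is also continuous and compactly supported. Tensor versions are given in \cite{svtens}. The paper \cite{sv} ends with the question whether the intrinsic volumes $V_q$ with $q<d-2$ can be treated as well. On polytopes, even the case $q=d-2$ was left open.

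We study this question for convex bodies, that is, compact convex sets with interior points, and for the Gaussian PSF. No smoothness of the boundary is assumed.

\subsection{Results and applications}
The estimators are those of \cite{sv}. In particular, the window and the weight function do not depend on the resolution, and configurations in which all grey-values are close to zero get weight zero. We call a weight function admissible if it is also H\"older continuous apart from jumps at finitely many grey levels, see Definition~\ref{admissible}.

\begin{theorem}\label{main}
Let $d\ge2$, let the PSF be Gaussian, and let the lattice be arbitrary.
\begin{itemize}
\item[(i)] For $q\in\{d-2,d-1,d\}$ there is a local estimator with H\"older continuous weight function that converges to $V_q(X)$ for every convex body $X$, uniformly in the position of the lattice.
\item[(ii)] For $0\le q\le d-3$, every local estimator of $V_q$ with admissible weight function has a worst case asymptotic relative bias of at least $1$ on convex polytopes.
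\end{itemize}
\end{theorem}

The estimator that always returns zero has relative bias $1$. The smallest possible worst case bias is therefore exactly $0$ for $q\ge d-2$ and exactly $1$ for $q\le d-3$. In the plane, all intrinsic volumes of convex bodies can be measured locally. In space, this is true of volume, surface area and mean width, and false for the Euler characteristic.

Part (i) is proved in Section~\ref{positive} for a class of sets that also contains all $r$-regular sets. It rests on a sampling inequality, proved in Section~\ref{sampling}: the blurred image of a polyhedron with at most $m$ facets can be interpolated exactly and stably from a bounded number of neighbouring pixels. For $V_{d-2}$ it suffices to take $m=2$, because a convex body looks like a wedge or a halfspace outside a set of dimension $d-3$. Larger values of $m$ give convergent estimators of \emph{all} intrinsic volumes on polytopes of bounded complexity and elongation, see Theorem~\ref{bounded}.

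Part (ii) is proved in Sections~\ref{long} and~\ref{negative}. Consider a long double cone in $\R^3$ with opening angle of order $\eps$. If its cross section has many more sides than the window has pixels, a single window cannot tell tapering from a small change of the cross section. After averaging over cross sections, the two halves thus contribute $h(\eps)/\eps$ and $h(-\eps)/\eps$ for a function $h$ that behaves like a smooth one. The sum has no constant term, whereas the Euler characteristic is $1$. Windows far from the tips see only a few sides, and we remove their contribution by a signed combination of several cones.

Some of the ideas come from earlier work. Sharp angles and products with boxes are used for the black-and-white counterexamples in \cite{kampf,svbw}. Blurred halfspaces are inverted in \cite{svtens}, and level sets of interpolated grey-values are used in \cite{mantz}. The principle that stable inversion on a family of model shapes gives a near best local reconstruction is developed for cell averages in \cite{cdms,cms}. Our use of sign changes comes from the theory of Chebyshev systems \cite{ks}.

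\section{Local digital algorithms}
This section fixes the setting, which is that of \cite{sv} up to a change of scale. We write $B(x,r)$ for a closed ball, $\Ha^k$ for Hausdorff measure, and $\kappa_k$ for the volume of the unit ball in $\R^k$. The standard normal density and distribution on $\R^k$ are $\phi_k$ and $\gamma_k$. For intrinsic volumes, see \cite{federer,schneider}.

\subsection{The model for digital images}
Let $\La$ be a lattice with basis $\ell_1,\dots,\ell_d$ and cell $\Pi=\sum_i[0,1)\ell_i$ of volume $|\Pi|$, and put $\La_c=\La+c$. The PSF is $\rho=\phi_d$. Since $\La$ is arbitrary, the choice of unit variance is no restriction. For a Borel set $Y$ put
\[
\theta^Y(x)=\int_Y\rho(y-x)\,dy .
\]
In resolution $R=a^{-1}$, the lattice is $a\La_c$ and the PSF is $a^{-d}\rho(a^{-1}\cdot)$. The grey-value of an object $X$ at $az$ is then $\theta^{RX}(z)$. We therefore keep the lattice and the PSF fixed, and enlarge the object.

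If $Y$ is convex, then $\theta^Y$ is log-concave, since convolutions of log-concave functions are log-concave \cite{prekopa}.

\subsection{Weight functions}
A window is a finite set $S\subseteq\La$. The configuration seen at $x$ is $\Theta^Y(x)=(\theta^Y(x+s))_{s\in S}$.

\begin{definition}\label{admissible}
A weight function is a bounded Borel function $f:[0,1]^S\to\R$ that vanishes in a neighbourhood of $0$. It defines the local estimator
\[
\hat V(f)_q^{R,c}(X)=R^{-q}\sum_{z\in\La_c}f(\Theta^{RX}(z)).
\]
We call $f$ admissible if there are finitely many thresholds in $(0,1)$, cutting $[0,1]$ into intervals and single points, such that $f$ is H\"older continuous on every product of these pieces.
\end{definition}

Admissible weights include all weights based on finitely many grey levels and the piecewise $C^1$ weights of \cite{sv}. For non-compactly supported PSFs, \cite{sv} requires the support of $f$ to lie in $(0,1]^S$. This gives the same estimators. Indeed, $\theta^Y(x+s)^2\le e^{|s|^2}\theta^Y(x)$ by the Cauchy--Schwarz inequality, so $f$ may be multiplied by a suitable Lipschitz cut-off function without changing any estimate.

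Since $f$ vanishes near $0$, there is a constant $C$ such that
\begin{equation}\label{support}
f(\Theta^Y(x))=0\quad\text{whenever }\dist(x,Y)\ge C .
\end{equation}

\subsection{Convergence criteria and set classes}
An estimator is uniformly multigrid convergent on a class of sets if, for each $X$ in the class, $\hat V(f)^{R,c}_q(X)\to V_q(X)$ as $R\to\infty$, uniformly in $c$. This implies asymptotic unbiasedness in the design based setting, where $c$ is uniform in $\Pi$. In that setting the mean estimate is $R^{-q}F(RX)$, with
\[
F(Y)=|\Pi|^{-1}\int_{\R^d}f(\Theta^Y(x))\,dx .
\]
The worst case asymptotic relative bias on polytopes is
\[
\Err_q(f)=\sup_X\ \limsup_{R\to\infty}\frac{|R^{-q}F(RX)-V_q(X)|}{V_q(X)},
\]
where $X$ runs through the convex polytopes with interior points.

\begin{definition}
A non-empty compact set $X$ is a semiconvex domain if every boundary point has a neighbourhood in which $X$ coincides, in suitable orthonormal coordinates, with the epigraph of a Lipschitz function $g:\R^{d-1}\to\R$ such that $g+k|\cdot|^2$ is convex for some $k\geq0$.
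\end{definition}

We call these neighbourhoods charts, and always work with finitely many that cover $\partial X$. Convex bodies and compact $r$-regular sets are semiconvex domains. By \cite[Theorem 4.18]{federer}, a closed set has reach at least $r$ if and only if, for any two of its points $x,y$, the distance from $y-x$ to the tangent cone at $x$ is at most $|y-x|^2/(2r)$. So semiconvex domains have positive reach and their intrinsic volumes are defined.

\section{Sampling formulas for polyhedra}\label{sampling}
Let $\Po_m$ be the class of intersections of at most $m$ closed halfspaces. It contains $\R^d$, and it contains $\emptyset$ if $m\ge2$. We say that $k:\R\to\R$ has at most $l$ sign changes if there are at most $l$ points $t_i$ such that $k(t)\prod_i(t-t_i)$ is almost everywhere non-negative or almost everywhere non-positive.

\begin{lemma}\label{moments}
Suppose $k$ has at most $l$ sign changes and $k(t)e^{b|t|}$ is integrable for every $b$. Then, with a constant depending only on $l$,
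\[
\Big|\int e^{xt}k(t)\,dt\Big|\le C_l\max_{j\in\mathbb Z,\,|j|\le l+1}\Big|\int e^{jt}k(t)\,dt\Big|,\qquad x\in[0,1].
\]
\end{lemma}

\begin{proof}
We use induction on $l$, with $e^{xt}$ replaced by any smooth $g$ such that $|g^{(i)}(t)|\le e^{|t|}$ for $0\le i\le l$. If $k$ has constant sign, it suffices to note that $|g(t)|\le e^t+e^{-t}$. Otherwise we may assume, after a reflection, that $t_1\ge0$. Define $g_1$ by
\[
g(t)-g(t_1)e^{t-t_1}=(1-e^{t-t_1})g_1(t).
\]
The left hand side vanishes at $t_1$, and its derivatives up to order $l$ are bounded by $2e^{|t|}$. The function $(1-e^{t})^{-1}$ has a simple pole at $0$ and bounded derivatives on $|t|\ge1$. Hence $|g_1^{(i)}(t)|\le Ce^{|t|}$ for $i\le l-1$, with $C$ depending only on $l$. The function $k_1=(1-e^{t-t_1})k$ has at most $l-1$ sign changes, and
\[
\Big|\int gk\Big|\le\Big|\int e^tk\Big|+\Big|\int g_1k_1\Big|,\qquad
\Big|\int e^{jt}k_1\Big|\le\Big|\int e^{jt}k\Big|+\Big|\int e^{(j+1)t}k\Big| .
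\]
The induction hypothesis for $k_1$ completes the proof.
\end{proof}

Analytic functions $f_1,\dots,f_r$ on an open interval form a Pfaffian chain if each $f_i'$ is a polynomial in $t,f_1,\dots,f_i$. By Khovanskii's theorem \cite{gv,khov}, a polynomial in $t,f_1,\dots,f_r$ either vanishes identically or has a number of zeros that is bounded in terms of $r$ and the degrees of the polynomials involved.

\begin{lemma}\label{signs}
Let $Q_t$ and $Q_t'$, $t\in\R$, be two families of the form
\[
\{y\in\R^k\mid\langle y,n_i\rangle\le a_i+b_it,\ i=1,\dots,m\},
\]
where each $n_i$ is zero or a unit vector. Then the number of sign changes of $\gamma_k(Q_t)-\gamma_k(Q'_t)$ is bounded in terms of $k$ and $m$.
\end{lemma}

\begin{proof}
By Khovanskii's theorem, it is enough to cut $\R$ at boundedly many points so that, on each remaining interval, $\gamma_k(Q_t)$ belongs to a Pfaffian chain of bounded length and degree. We use induction on $k$.

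Cut where an inequality with $n_i=0$ changes its truth value. This settles the case $k=0$. Cut also at the isolated values of $t$ where two of the bounding hyperplanes coincide. On a remaining interval, either $\gamma_k(Q_t)$ vanishes identically, or the hyperplanes are distinct once trivial and repeated inequalities have been deleted. In the second case the Lipschitz function $\gamma_k(Q_t)$ satisfies, almost everywhere,
\[
\frac{d}{dt}\gamma_k(Q_t)=\sum_i b_i\,\phi_1(a_i+b_it)\,\gamma_{k-1}(Q^i_t).
\]
Here $Q_t^i$ is the intersection of $Q_t$ with the $i$th hyperplane, projected to $n_i^\perp$. It is a family of the same form in dimension $k-1$. Make the cuts required for these families, concatenate their chains, and append the functions $\phi_1(a_i+b_it)$ and then $\gamma_k(Q_t)$.
\end{proof}

\begin{theorem}\label{sample}
For every $m$ there are a window $S_0$ and a constant $C_0$ such that, for all $P,P'\in\Po_m$,
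\[
\sup_{x\in\Pi}|\theta^P(x)-\theta^{P'}(x)|\le C_0\max_{s\in S_0}|\theta^P(s)-\theta^{P'}(s)| .
\]
\end{theorem}

\begin{proof}
Put $g=\theta^P-\theta^{P'}$ and $h=|\ell_i|$. Let $k(t)$ be the difference between the $\gamma_{d-1}$-measures of the sections of $P$ and $P'$ by the hyperplane $\langle\cdot,\ell_i/h\rangle=t$. Then
\[
g(x\ell_i)=e^{-x^2h^2/2}\int e^{xht}k(t)\phi_1(t)\,dt .
\]
Lemmas~\ref{moments} and~\ref{signs} give $l$ and $C$, independent of $P$ and $P'$, such that
\[
|g(y+x\ell_i)|\le C\max_{|j|\le l+1}|g(y+j\ell_i)|,\qquad x\in[0,1],
\]
for $y=0$. As $\Po_m$ is translation invariant, this holds for all $y$. Now apply it successively for $i=1,\dots,d$.
\end{proof}

The theorem gives an interpolation rule. For $\Theta\in[0,1]^{S_0}$ and $x\in\Pi$, take the Lipschitz extension
\[
I(\Theta,x)=\inf_{P\in\Po_m}\Big(\theta^P(x)+C_0\max_{s\in S_0}|\Theta_s-\theta^P(s)|\Big).
\]
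It is bounded and Lipschitz in both variables, and it equals $\theta^P(x)$ when $\Theta$ is the configuration of some $P\in\Po_m$. Given the image of any set $Y$ on $\La_c$, define
\[
\tilde\theta(z+x)=I\big((\theta^Y(z+s))_{s\in S_0},x\big),\qquad z\in\La_c,\ x\in\Pi .
\]
Fix a sufficiently large radius $r_1$, and put
\[
\alpha_j(z)=\inf_{P\in\Po_j}\ \sup_{B(z,r_1)}|\theta^Y-\theta^P| .
\]
Comparing both $\tilde\theta$ and $\theta^Y$ with $\theta^P$, we obtain
\begin{equation}\label{nearbest}
|\tilde\theta-\theta^Y|\le (C_0+1)\,\alpha_m(z)\quad\text{on }z+\Pi+B(0,2),\qquad z\in\La_c .
\end{equation}

\section{Applications to convergent estimators}\label{positive}
\subsection{The estimators}
Fix $m\geq2$, a smooth log-concave probability density $\psi$ supported in $B(0,1)$, and a smooth probability density $w$ supported in $[\frac14,\frac34]$. For a smooth function $u$ on $\R^d$, let $\sigma_j(u)$ be the $j$th elementary symmetric function of the principal curvatures of its level sets. These curvatures are the eigenvalues of the form $-\nabla^2u/|\nabla u|$ on $(\nabla u)^\perp$. For $q<d$ put
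\[
L_q(u)=\frac{w(u)\,|\nabla u|\,\sigma_{d-1-q}(u)}{(d-q)\kappa_{d-q}},
\]
and $L_q(u)=0$ where $\nabla u=0$. If the sets $\{u\ge\beta\}$, $\beta\in[\frac14,\frac34]$, are compact and $\nabla u\neq0$ on $\{\frac14\le u\le\frac34\}$, the coarea formula gives
\begin{equation}\label{coarea}
\int_{\R^d}L_q(u)\,dx=\int w(\beta)\,V_q(\{u\ge\beta\})\,d\beta .
\end{equation}

Let $\tilde u=\tilde\theta*\psi$. Its restriction to $z+\Pi$ depends only on the grey-values in $z+S$ for a fixed window $S$, and the formula for it makes sense for every configuration in $[0,1]^S$. The resulting map $[0,1]^S\to C^3(\overline\Pi)$ is bounded and Lipschitz. It takes $0$ to $0$ because $\emptyset\in\Po_m$. Define
\begin{equation}\label{fq}
f_q(\Theta)=\int_\Pi L_q(\tilde u)\,dx,\qquad\text{so that}\qquad
\hat V(f_q)_q^{R,c}(X)=R^{-q}\int_{\R^d}L_q(\tilde u)\,dx .
\end{equation}

\begin{lemma}\label{holder}
The functions $f_{d-1}$ and $f_{d-2}$ are H\"older continuous weight functions.
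\end{lemma}

\begin{proof}
Both vanish near $0$, since $\tilde u<\frac14$ there. As $2L_{d-1}(u)=w(u)|\nabla u|$, the first is Lipschitz. For the second, with $\nu=\nabla u/|\nabla u|$,
\begin{equation}\label{Lbound}
2\pi L_{d-2}(u)=w(u)\big(\nabla^2u(\nu,\nu)-\Delta u\big),\qquad |L_{d-2}(u)|\le C|\nabla^2u| .
\end{equation}
Let $u,u'$ lie in a bounded subset of $C^3(\overline\Pi)$ and let $\|u-u'\|_{C^2}\le\eta^3<1$. Where $|\nabla u|\ge\eta^2$, we have $|L_{d-2}(u)-L_{d-2}(u')|\le C\eta$. Elsewhere this difference is at most $C|\nabla^2u|+C\eta^3$. Let $T$ denote truncation to $[-\eta^2,\eta^2]$. Integration by parts gives
\[
\int_{\Pi\cap\{|\nabla u|<\eta^2\}}|\nabla\partial_iu|^2\le\int_\Pi\langle\nabla T(\partial_iu),\nabla\partial_iu\rangle\le C\eta^2 .
\]
Thus $\int_\Pi|L_{d-2}(u)-L_{d-2}(u')|\le C\eta$, and $f_{d-2}$ is H\"older with exponent $\frac13$.
\end{proof}

\subsection{Approximation by wedges}
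In this subsection and the next, $X$ is a semiconvex domain, $R$ is large, $Y=RX$ and $u=\theta^Y*\psi$. Constants may depend on $X$, but not on $R$ or $c$.

\begin{lemma}\label{levels}
We have $|\nabla u|\ge c_0$ on $\{\frac18\le u\le\frac78\}$, where $c_0>0$ depends on $X$ only through a bound for the Lipschitz constants of its charts. Moreover, $R^{-q}\int L_q(u)\to V_q(X)$ for every $q<d$.
\end{lemma}

\begin{proof}
Outside a bounded distance from $\partial Y$ we have $|u-\mathds 1_Y|<\frac18$. Let $x=(\bar x,x_d)$ lie within this distance. Take any chart in which $Y$ agrees on $B(x,R/C)$ with the epigraph $Y_1$ of $g_R=Rg(\cdot/R)$. Replacing $Y$ by $Y_1$ changes the grey-values near $x$ by an exponentially small amount, and
\[
\partial_d\theta^{Y_1}(x')=\int_{\R^{d-1}}\rho\big((y,g_R(y))-x'\big)\,dy
\]
has a positive lower bound on $B(x,1)$ in terms of the Lipschitz constant of $g$. Hence $\partial_du(x)\ge c_0$.

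The epigraph $Y_2$ of $g_R+k|\cdot-\bar x|^2/R$ is convex, and $|\theta^{Y_2}-\theta^Y|\le C/R$ on $B(x,2)$. So the first and second derivatives of $u$ at $x$ are within $C/R$ of those of the log-concave function $\theta^{Y_2}*\psi$. The principal curvatures of the level set of $u$ at $x$ are therefore at least $-C/R$.

Let $\beta\in[\frac14,\frac34]$. It follows that in each chart, slightly shrunk, $R^{-1}\{u\ge\beta\}$ is the epigraph of a smooth function within $C/R$ of $g$, with gradient bounded by $C$ and Hessian bounded below by $-C$. These sets thus have reach at least $1/C$, and they converge to $X$ in the Hausdorff metric, uniformly in $\beta$. Intrinsic volumes are continuous under such convergence \cite[Theorem 5.9]{federer}, and \eqref{coarea} gives the claim.
\end{proof}

\begin{lemma}\label{wedges}
Fix $r_2>0$ and let $Z=\{z\in\La_c\mid\dist(z,\partial Y)\le r_2\}$. Then, uniformly in $c$,
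\[
\sum_{z\in Z}\alpha_1(z)\alpha_2(z)=o(R^{d-2}).
\]
\end{lemma}

\begin{proof}
In each chart, $G=g+k|\cdot|^2$ is convex, so its Laplacian $\Delta G$ is a positive measure. Lift these measures to the part of $\partial X$ in the chart, add them, and add the surface area measure. This gives a finite measure $\mu$ on $\partial X$. Since $G$ is locally Lipschitz, $\mu(B(x,\tau))\le C\tau^{d-2}$. In particular, $\mu$ vanishes on $\Ha^{d-2}$-null sets.

Let $H_p$ be the tangent halfspace at $p\in\partial X$, which exists almost everywhere. We claim that, for all $x$ and all $\tau>0$,
\begin{equation}\label{flat}
\int_{\partial X\cap B(x,\tau)}\Ha^d\big((H_p\triangle X)\cap B(p,\tau)\big)\,\Ha^{d-1}(dp)\le C\tau^{d+1}\mu(B(x,C\tau)).
\end{equation}
For $\tau$ bounded away from zero this is clear, as $\mu$ dominates the surface area. For small $\tau$ we work in one chart. The integrand at $p=(y,g(y))$ is at most
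\[
\int_{|h|\le\tau}\big(G(y+h)-G(y)-\langle\nabla G(y),h\rangle+k|h|^2\big)\,dh .
\]
By Taylor's formula and mollification, the integral of $G(y+h)-G(y)-\langle\nabla G(y),h\rangle$ over $y\in B(\bar x,\tau)$ is at most $|h|^2\,\Delta G(B(\bar x,2\tau))$. This proves \eqref{flat}.

For $z\in Z$ and almost every $p\in\partial Y\cap B(z,r_2+1)$, with $H_p$ now tangent to $Y$, the decay of $\rho$ gives
\[
\alpha_1(z)\le C\sum_{n\ge r_2+1}e^{-n^2/4}\,\Ha^d\big((H_p\triangle Y)\cap B(p,n)\big).
\]
The set of these $p$ has area at least $1/C$. Averaging over it and using \eqref{flat} with $\tau=n/R$, we get
\[
\alpha_1(z)\le CR^{d-2}\sum_{n\ge1}e^{-n^2/4}n^{d+1}\mu\big(B(z/R,Cn/R)\big)\le CR^{d-2}\int e^{-|z-Rp|}\,\mu(dp).
\]
Consequently,
\begin{equation}\label{dom}
R^{2-d}\sum_{z\in Z}\alpha_1(z)\alpha_2(z)\le C\int\sum_{z\in\La_c}e^{-|z-Rp|}\alpha_2(z)\,\mu(dp).
\end{equation}

The points where the subdifferential of a convex function on $\R^{d-1}$ has dimension at least $2$ form a set of $\sigma$-finite $\Ha^{d-3}$-measure, which is empty if $d=2$; see \cite{ak} or \cite[Section 2.2]{schneider}. So at $\mu$-almost every $p$, the directional derivative of $g$ is the maximum of two linear functions. For such $p$, the set $R(X-p)$ converges locally in measure to a member of $\Po_2$. Hence $\alpha_2(z)\to0$ uniformly for $z$ within any fixed distance of $Rp$. As $\alpha_2\le1$, the sum on the right of \eqref{dom} is bounded and tends to zero, uniformly in $c$. Dominated convergence finishes the proof.
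\end{proof}

\subsection{Surface area and integrated mean curvature}
\begin{theorem}\label{pos}
Take $m=2$ and $q\in\{d-2,d-1\}$. The estimator \eqref{fq} is uniformly multigrid convergent on the class of semiconvex domains.
\end{theorem}

\begin{proof}
By Lemma~\ref{levels}, it suffices to show that
\begin{equation}\label{goal}
\int L_q(\tilde u)\,dx-\int L_q(u)\,dx=o(R^{d-2}).
\end{equation}
For $\eta>0$ and $t\in[0,1]$ put
\[
\xi=\big((\tilde\theta-\theta^Y)\mathds 1_{\{|\tilde\theta-\theta^Y|\le\eta\}}\big)*\psi,\qquad u_t=u+t\xi .
\]
Then $\|\xi\|_{C^2}\le C\eta$. We fix $\eta$, independently of $R$ and $c$, so small that $|\nabla u_t|\ge c_0/2$ on the compact set $\{\frac15\le u_t\le\frac45\}$. By \eqref{nearbest}, we also have $\|\xi\|_{C^2(z+\Pi)}\le C\alpha_2(z)$. Far from $\partial Y$ the number $\alpha_2(z)$ is small, so we can choose $r_2$ such that $L_q(u_t)$ and $L_q(\tilde u)$ vanish on $z+\Pi$ for all $z\notin Z$.

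By \eqref{nearbest}, $u_1=\tilde u$ near $z+\Pi$ unless $(C_0+1)\alpha_2(z)>\eta$. Since $\alpha_2\le\alpha_1$, Lemma~\ref{wedges} shows that there are $o(R^{d-2})$ such $z$ in $Z$. The integrands are bounded, see \eqref{Lbound}, so
\[
\int L_q(\tilde u)\,dx-\int L_q(u_1)\,dx=o(R^{d-2}).
\]

If a closed hypersurface moves with outward normal speed $v$, the derivative of $\int\sigma_j$ is $(j+1)\int v\,\sigma_{j+1}$, where $\sigma_d=0$ \cite{reilly}. The level sets of $u_t$ move with speed $\xi/|\nabla u_t|$. The coarea formula therefore gives
\begin{equation}\label{variation}
\frac d{dt}\int L_q(u_t)\,dx=\kappa_{d-q}^{-1}\int w(u_t)\,\sigma_{d-q}(u_t)\,\xi\,dx .
\end{equation}
On $z+\Pi$, the function $u_t$ is within $C\alpha_1(z)$ in $C^2$ of a function of the form $h(\langle x,n\rangle)$, obtained from a halfspace or from $\R^d$. Such a function has flat level sets or is constant. Where $w(u_t)\ne0$, the gradient bound thus implies that the principal curvatures are at most $C\alpha_1(z)$ in absolute value. As $d-q\ge1$ and $\alpha_1\le1$, the absolute value of \eqref{variation} is at most $C\sum_Z\alpha_1\alpha_2$. Lemma~\ref{wedges} now gives \eqref{goal}.
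\end{proof}

For $q=d$, take $S=\{0\}$ and $f(\theta)=|\Pi|\int_0^\theta w$. This weight equals $|\Pi|\mathds 1_Y(z)$ at all but $O(R^{d-1})$ lattice points, so the estimator converges to the volume. Together with Lemma~\ref{holder} and Theorem~\ref{pos}, this proves Theorem~\ref{main}(i).

\subsection{Polytopes of bounded complexity}
\begin{theorem}\label{bounded}
Let $m\ge d$. Consider the convex polytopes in which every vertex lies on at most $m$ facets and whose diameter is at most $m$ times the inradius. On this class, every $V_q$ has a uniformly multigrid convergent local estimator with Lipschitz weight function.
\end{theorem}

\begin{proof}
Let $q<d$. Charts whose last axis points towards the centre of an inball have Lipschitz constants bounded in terms of $m$. So $c_0$ in Lemma~\ref{levels} can be chosen the same for the whole class. In \eqref{fq}, multiply $L_q(\tilde u)$ by $\chi(|\nabla\tilde u|)$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[c_0,\infty)$. The new integrand is a smooth function of $(\tilde u,\nabla\tilde u,\nabla^2\tilde u)$, so the weight function is Lipschitz.

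For $X$ in the class there is a $C$ such that $RX$ agrees with a member of $\Po_m$ on every ball of radius $R/C$. By \eqref{nearbest}, $\|\tilde u-u\|_{C^2}$ is exponentially small in $R$. The integrands vanish outside a set of volume $O(R^d)$, and Lemma~\ref{levels} gives the result.
\end{proof}

\section{Asymptotic formulas for long polytopes}\label{long}
In this section $0\le q\le d-3$, and $f$ is an admissible weight function on a window $S$ with $N$ points. Let $\vartheta\in(0,1]$ be a H\"older exponent for $f$, and fix an integer $p\ge2$.

The construction has two small parameters $\delta$ and $\delta'$, where $\delta'$ is chosen after $\delta$. The dependence of constants on them matters. \emph{Constants called $C$ depend only on $d$, $\La$, $f$, $p$ and the coordinates fixed below. Constants called $K$ may also depend on $\delta$, $\delta'$ and the densities chosen below.} No constant depends on $R$, $\eps$, $\Lambda$ or the random parameters.

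\subsection{The test polytopes}
Write points of $\R^d$ as $(t,y,z)\in\R\times\R^2\times\R^{d-3}$, and points of $S$ as $s=(s^0,s',s'')$. For $i=1,\dots,3p$, let $n_i\in\R^2$ be the unit vector with polar angle $2\pi i/(3p)$, and let $n_i^\perp$ be its rotation by a right angle. We choose the orthonormal coordinates generically, so that
\begin{equation}\label{generic}
\text{for each $i$, the $N$ numbers }\langle s',n_i^\perp\rangle,\ s\in S,\text{ are distinct.}
\end{equation}

Let $\delta'<\delta/(10N)$ and $\eta_k=k\delta/(2N)$ for $k=1,\dots,N$. For $\omega\in\R^N$, let $g_\omega$ be the maximum of the following $3N$ affine functions: the tangents to the parabola $\eta\mapsto\delta'\eta^2$ at the points $\eta_k\pm\delta'$, and its tangents at the points $\eta_k$ raised by $\omega_k$. Put
\[
A_i(\omega)=\{\xi n_i+\eta n_i^\perp\mid\xi\le1-g_\omega(\eta)\}.
\]
This is a slightly bent halfplane. For $\omega$ in a sufficiently small open cube $U$ around $0$, it has the following properties.
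\begin{itemize}
\item It has $3N$ edges. Its vertices are affine functions of $\omega$ and lie within $\delta$ of $n_i$.
\item The edge $e_{ik}$ controlled by $\omega_k$ has length at least $\delta'/2$ and lies within $2\delta'$ of $n_i+\eta_kn_i^\perp$.
\item The other edges, including the two unbounded ones, lie on fixed lines.
\end{itemize}
Given $\omega^1,\dots,\omega^{3p}\in U$, write $A_i=A_i(\omega^i)$ and define convex polygons
\[
M_j=\bigcap_{i\in I_j}A_i,\qquad I_0=\{1,\dots,3p\},\quad I_j=\{j,j+p,j+2p\}\quad(1\le j\le p).
\]
Each $M_j$ is within $C\delta$ of a regular polygon $Q_j$ circumscribed about the unit disc. This is a $3p$-gon for $j=0$ and a triangle otherwise. Near each vertex of $Q_j$ there is exactly one vertex of $M_j$, which we call a corner. The corners do not depend on the $\omega^i$. We write
\[
\ssum_j a_j=a_1+\dots+a_p-a_0 .
\]
In this signed sum, each $A_i$ occurs once with each sign.

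For $0<\eps\le\delta'$, $\Lambda\ge1/\eps$ and $b\in\R^2$ with $|b|\le\delta'$, the test polytopes are
\begin{gather*}
X_j=D_j\times P,\qquad P=[0,\Lambda]^q\times[0,1]^{d-3-q},\\
D_j=\{(t,y)\mid |t|\le1/\eps,\ y\in tb+(1-\eps|t|)M_j\}.
\end{gather*}
They have diameter at most $C\Lambda$ and inradius at least $1/C$. We take $b,\omega^1,\dots,\omega^{3p}$ to be independent random vectors with fixed smooth densities, compactly supported in $B(0,\delta')$ and $U$, respectively. The expectation is denoted by $E$. The quantity to be studied is
\[
G(R)=\ssum_jF(RX_j).
\]

\begin{lemma}\label{nearest}
For every $j$ and $y\in\R^2$ there are an $i\in I_j$ and a corner $v$ of $M_j$, independent of the random parameters, such that
\[
|y-rx|\ge|y-rn_i|-C\delta r
\]
for all $r>0$ and all points $x$ on edges of $M_j$ that do not contain $v$.
\end{lemma}

\begin{proof}
Let $Q_j$ have $k$ sides. After an orthogonal transformation we may assume that $n_i=(1,0)$ for some $i\in I_j$ and that $y$ has polar angle $\varphi\in[0,\pi/k]$. Let $v$ be the corner near the angle $\pi/k$. The edges in question lie within $C\delta$ of the part of $\partial Q_j$ with polar angle in $[2\pi/k,2\pi]$. A point $x$ in that part has the same norm as $x'=(1,-\tan\varphi')$ for some $\varphi'\in[0,\pi/k]$, and its polar angle lies in $[2\pi/k+\varphi',2\pi-\varphi']$. Its angle with $y$ is thus at least $\varphi+\varphi'$. Hence $|y-rx|\ge|y-rx'|\ge|y-rn_i|$.
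\end{proof}

The regularity of $f$ will be used only through the following estimate.

\begin{lemma}\label{stable}
There is an $r_0$, depending only on $d$ and $f$, with the following property. Let $Y$ be convex, $B(x_0,r_0)\subseteq Y$, $D\ge1$, and let $\Omega\subseteq B(x_0,D)$ be measurable. If $\Theta:\Omega\to[0,1]^S$ is measurable and $|\Theta-\Theta^Y|\le\eta$ on $\Omega$, then
\[
\int_\Omega|f(\Theta)-f(\Theta^Y)|\,dx\le CD^d\eta^\vartheta .
\]
\end{lemma}

\begin{proof}
We may assume that $\eta$ is small. Choose $r_0$ such that $\gamma_d(B(0,r_0))$ exceeds all thresholds of $f$, and let $\beta$ be a threshold. On each ray from $x_0$, the function $\log\theta^Y$ is concave. If $\theta^Y\le\beta+\eta$ at a point of the ray within distance $D+C$, then the slope of $\log\theta^Y$ is at most $-1/(CD)$ from that point on. So $\{|\theta^Y-\beta|\le\eta\}\cap B(x_0,D+C)$ meets each ray in a set of length at most $CD\eta$, and it has volume at most $CD^d\eta$. Outside finitely many translates of such sets, $\Theta$ and $\Theta^Y$ lie in the same piece of $[0,1]^S$ and the H\"older bound applies.
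\end{proof}

\subsection{Dependence on the resolution}
The fine structure of the $A_i$ is resolved only at very high resolution. In the signed sum it cancels, so the constants in the next theorem do not depend on it.

\begin{theorem}\label{poly}
For each choice of the parameters there is a polynomial $G_\infty$ such that
\[
|G(R)-G_\infty(R)|\le C\Lambda^de^{-R^2/C}\qquad\text{for all integers }R\ge C.
\]
\end{theorem}

\begin{proof}
For $\lambda\ge1$, let $G_\lambda$ be defined like $G$, with $\rho$ replaced by $\rho\mathds 1_{B(0,\lambda)}$. This decreases the grey-values by at most $Ce^{-\lambda^2/4}$. By \eqref{support} and Lemma~\ref{stable},
\[
|G(R)-G_\lambda(R)|\le C(\Lambda R)^de^{-\vartheta\lambda^2/4},\qquad R\ge C.
\]
We claim that $G_\lambda$ is a polynomial of degree at most $d$ on $[C\lambda,\infty)$. Granting this, let $\mathsf D$ be the forward difference with step $1$. Taking $\lambda=R/C$ gives $|\mathsf D^{d+1}G(R)|\le C\Lambda^de^{-R^2/C}$. The theorem follows by summing $d+1$ times from infinity.

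To prove the claim, write $G_\lambda(R)=\sum_j^\pm\int\Phi(RX_j-x)\,dx$. Here $\Phi$ is bounded, $\Phi(\emptyset)=0$, and $\Phi(Y)$ depends only on $Y\cap B(0,C\lambda)$. Apart from measurability, we use nothing else about $\Phi$. The linear map $(t,y,z)\mapsto(\eps t,y-tb,z)$ has norm at most $2$. We may thus assume that $\eps=1$ and $b=0$ and, after renaming $\lambda$, that $\Phi(Y)$ depends only on $Y\cap B(0,\lambda)$.

The integral over one coordinate of $z$ is an affine function of the corresponding side length of $RP$, once this exceeds $2\lambda$. So the integral over $z$ is a polynomial in $R$ of degree at most $d-3$, whose coefficients are functionals of the same kind on subsets of $\R^3$. It remains to treat $d=3$.

For a continuous function $k:[-\lambda,\lambda]\to[-\lambda,\lambda]$, let $Y_j(r,k)$ be the set whose section at height $\tau\in[-\lambda,\lambda]$ is $(r+k(\tau))M_j$. The section is empty if the factor is negative. Put
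\[
W(r,k)=\ssum_j\int_{\R^2}\Phi\big(Y_j(r,k)-(0,y)\big)\,dy .
\]
Then $G_\lambda(R)=\int W(R-|t|,k_t)\,dt$, where $k_t(\tau)=|t|-|t+\tau|$. For $|t|>\lambda$ the function $k_t$ depends only on the sign of $t$, and $W(r,k)=0$ for $r<-\lambda$. It is therefore enough to show that $W(\cdot,k)$ is a polynomial of degree at most $2$ on $[C\lambda,\infty)$.

Let $\Gamma_i$ be the sector with apex $0$, axis $n_i$ and half-angle $\pi/(6p)$. Within distance $1/C$ of $\Gamma_i$, both polygons $M_j$ with $i\in I_j$ coincide with $A_i$. For $r\ge C\lambda$, their integrals over $\Gamma_i$ therefore cancel.

For each $j$, the complement of $\bigcup_{i\in I_j}\Gamma_i$ consists of convex sectors $\Sigma$, each containing one corner $v$. Within distance $1/C$ of $\Sigma$, the polygon $M_j$ coincides with the wedge $H\cap H'$ determined by the two edges at $v$. For $y\in\Sigma$ and $r\ge C\lambda$, the integrand thus has the form $h(y-rv)$, with $h$ independent of $r$. The contribution of $\Sigma$ is $\int_{\Sigma-rv}h$. The sectors $\Sigma-rv$ increase with $r$. By Fubini's theorem, the contribution is a primitive of
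\[
r\mapsto\sum_e|\det(v,e)|\int_0^\infty h(\xi e-rv)\,d\xi,
\]
where $e$ runs through the two unit vectors that bound $\Sigma$. Within distance $1/C$ of the ray in direction $e$, the wedge coincides with one of its two halfplanes, with outer normal $n$, say. Hence $h(\xi e-rv)=h_1(\xi\langle e,n\rangle-r\langle v,n\rangle)$, where $h_1$ is constant on $(-\infty,-C\lambda]$ and zero on $[C\lambda,\infty)$. Both scalar products are at least $\frac12$, so the integral over $\xi$ is affine in $r$ for $r\ge C\lambda$. This proves the claim.
\end{proof}

\subsection{Dependence on the opening angle}
For $r\in\R$ and $\eps$ of either sign, let
\begin{gather*}
Z_j(\eps,r)=\{(\tau,y)\mid r+\eps\tau\ge0,\ y\in\tau b+(r+\eps\tau)M_j\},\\
J_j(\eps,r)=|\Pi|^{-1}\int_{\R^2}\int_{\R^{d-3}}f\big(\Theta^{Z_j(\eps,r)\times RP}(0,y,z)\big)\,dz\,dy .
\end{gather*}
The grey-values in this integral are at most $C(r_+^2+\eps^2)$, where $r_+=\max\{r,0\}$. So there is an $r_*=1/C$ such that $J_j(\eps,r)=0$ for $r\le r_*$ and $|\eps|\le\delta'$, provided $\delta'$ is small.

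\begin{lemma}\label{cones}
For $R\ge C$ and $0<\eps\le\delta'$,
\[
\Big|F(RX_j)-\frac1\eps\int_{r_*}^R\big(J_j(\eps,r)+J_j(-\eps,r)\big)dr\Big|\le C\Lambda^de^{-R^2/C}+C\Lambda^qR^{d+1}\eps^\vartheta .
\]
\end{lemma}

\begin{proof}
In the integral defining $F(RX_j)$, replace $RD_j$ by the cone $Z_j(\eps,R)$ where $t<0$ and by $Z_j(-\eps,R)$ where $t>0$. Since $Z_j(\eps,R)-(t,tb)=Z_j(\eps,R+\eps t)$, this produces the integral in the statement.

We estimate the error for $t<0$; the other half is analogous. The set $Z_j(\eps,R)\setminus RD_j$ lies at heights $\tau>0$, and its sections have area at most $C\eps\tau(R+\eps\tau)$. So the configurations at height $t<0$ change by at most $C\eps Re^{-t^2/4}$. By \eqref{support}, only points within distance $C\Lambda R$ of the origin contribute. For $t<-R$, Lemma~\ref{stable} gives the first error term. The contributing points with $-R\le t<0$ are covered by $C\Lambda^q$ balls of radius $CR$ whose centres $x_0$ satisfy $B(x_0,r_0)\subseteq RX_j$. Applying Lemma~\ref{stable} to each of them gives the second term.
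\end{proof}

The next lemma will show that the $N$ edges $e_{i1},\dots,e_{iN}$ move the $N$ grey-values independently.

\begin{lemma}\label{det}
Given $\delta$, the following holds for all sufficiently small $\delta'$. Fix $i$, and order $S$ so that the numbers in \eqref{generic} increase. If $x_k\in e_{ik}$ and $|\zeta_s-s'|\le C\delta'$, then
\[
\det\big(e^{r\langle x_k,\zeta_s\rangle}\big)_{k,s}\ge K^{-1}e^{-Cr}\qquad\text{for all }r\ge r_* .
\]
\end{lemma}

\begin{proof}
The numbers $\langle x_k,\zeta_s\rangle$ are within $C\delta'$ of $a_{ks}=\langle n_i,s'\rangle+\eta_k\langle n_i^\perp,s'\rangle$. By the rearrangement inequality, the sum of the $a_{ks}$ along the diagonal is strictly larger than the sum along any other permutation. For small $\delta'$ this persists with a uniform gap. So the diagonal term dominates the determinant for $r\ge r^*$, where $r^*$ does not depend on $\delta'$. That term is at least $e^{-Cr}$. For $r\in[r_*,r^*]$, the determinant $\det(e^{ra_{ks}})$ is a positive multiple of a generalized Vandermonde determinant, and hence positive \cite{ks}. Continuity and compactness give the bound on this interval.
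\end{proof}

From now on $\delta'$ is as in Lemma~\ref{det}. The following is the main estimate. Its proof does not use the H\"older continuity of $f$.

\begin{lemma}\label{smooth}
For $R\geq1$, $r_*\le r\le R$ and $|\eps|\le\delta'$,
\[
\big|E\big(J_j(\eps,r)+J_j(-\eps,r)-2J_j(0,r)\big)\big|\le K\Lambda^qR^{d-1}\eps^2e^{C\delta r^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{support}, the integrands vanish unless $|y|\le Cr$ and $\dist(z,RP)\le C$. These points form a set of volume at most $C\Lambda^qR^{d-1}$. Fix one of them. As $\rho$ is a product, the grey-value at $(0,y,z)+s$ is $\Psi_s\,\gamma_{d-3}(RP-z-s'')$, where $\Psi_s$ is the three-dimensional grey-value of $Z_j(\eps,r)$ at $(s^0,y+s')$. So the integrand is $g(\Psi)$ for a fixed Borel function $g$ with $|g|\le\sup|f|$. We must bound the second difference of $Eg(\Psi)$ by $K\eps^2e^{C\delta r^2}$.

Choose $i$ and $v$ as in Lemma~\ref{nearest}, and put $\varrho=|y-rn_i|\le Cr$. Substitute $b'=b+\eps v$, so that $|b'|\le C\delta'$. The section of $Z_j(\eps,r)$ at height $\tau$ becomes
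\[
\tau b'+rv+(r+\eps\tau)(M_j-v).
\]
Fix $b'$ and all the parameters $\omega^{i'}$ with $i'\ne i$, and write $\omega=\omega^i$. It suffices to bound, uniformly, the second difference of
\[
\Upsilon(\eps)=\int_Ug(\Psi(\eps,\omega))\,h(\eps,\omega)\,d\omega .
\]
Here $h$ is the density of $b$ at $b'-\eps v$ times the density of $\omega$. Its derivatives up to order two are bounded by $K$.

\emph{Upper bounds for the derivatives of $\Psi$.} With $o=\tau b'+rv-y-s'$, we have
\[
\Psi_s=\int\phi_1(\tau-s^0)\,\mu(r+\eps\tau,\omega)\,d\tau,\qquad \mu(a,\omega)=\gamma_2\big(o+a_+(M_j-v)\big).
\]
Let $n(x)$ be the outer normal of $M_j$. For certain constants $\nu_k\in[\frac12,1]$,
\begin{align}
\partial_a\mu&=a_+\int_{\partial M_j}\langle x-v,n(x)\rangle\,\phi_2\big(o+a(x-v)\big)\,\Ha^1(dx),\nonumber\\
\partial_{\omega_k}\mu&=-\nu_k\,a_+^2\int_{e_{ik}}\phi_2\big(o+a(x-v)\big)\,\Ha^1(dx).\label{domega}
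\end{align}
The two edges through $v$ contribute to neither formula; this is the purpose of the substitution. On the other edges, the argument of $\phi_2$ for $a=r+\eps\tau$ is $rx-y-s'+\tau(b'+\eps(x-v))$. Its norm is at most $C(r+|\tau|)$, and by Lemma~\ref{nearest} it is at least $\varrho-C(\delta r+\delta|\tau|+1)$. Thus
\[
\phi_2\big(o+a(x-v)\big)\le\exp\big(-\tfrac12\varrho^2+Cr(\delta r+\delta|\tau|+1)\big).
\]
The edges have fixed directions and their endpoints are affine in $\omega$. Further differentiation therefore only produces factors bounded by $K(r+|\tau|)^C$. We need at most two derivatives in $a$. The second has a jump at $a=0$, which disappears on integration over $\tau$. Finally, $\int\phi_1(\tau)e^{C\delta r|\tau|}d\tau\le2e^{C\delta r^2}$ and $e^{Cr}\le Ke^{\delta r^2}$. We conclude that the derivatives of $\tilde\Psi=e^{\varrho^2/2}\Psi$ of orders $1$, $2$ and $3$, with at most two differentiations in $\eps$, are continuous and bounded by $Ke^{C\delta r^2}$.

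\emph{A lower bound for the Jacobian.} Let $\eps=0$. Let $\phi_\Xi$ be the centred normal density with covariance $\Xi=I+b'b'^{\top}$, and put $\zeta_s=\Xi^{-1}(s'-s^0b')$. Integrating \eqref{domega} over $\tau$ gives
\begin{align*}
\partial_{\omega_k}\Psi_s&=-\nu_kr^2\int_{e_{ik}}\phi_\Xi(rx-y-\Xi\zeta_s)\,\Ha^1(dx)\\
&=-\nu_kr^2\,e^{-\langle y,\zeta_s\rangle-\langle\Xi\zeta_s,\zeta_s\rangle/2}\int_{e_{ik}}\phi_\Xi(rx-y)\,e^{r\langle x,\zeta_s\rangle}\,\Ha^1(dx).
\end{align*}
The factor in front is a product of a function of $k$ and a function of $s$, and its absolute value is at least $e^{-Cr}$. By multilinearity, the determinant of the remaining integrals equals
\[
\int_{e_{i1}\times\dots\times e_{iN}}\prod_k\phi_\Xi(rx_k-y)\,\det\big(e^{r\langle x_k,\zeta_s\rangle}\big)\,\Ha^1(dx_1)\cdots\Ha^1(dx_N).
\]
Since $\Xi\ge I$ and $|rx_k-y|\le\varrho+\delta r$, we have $\phi_\Xi(rx_k-y)\ge C^{-1}e^{-\varrho^2/2-C\delta r^2}$. Lemma~\ref{det} now yields $|\det D_\omega\tilde\Psi|\ge K^{-1}e^{-C\delta r^2}$ on $U$.

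\emph{Integration by parts.} Choose $A=Ke^{C\delta r^2}\ge1$ such that the derivatives above are at most $A$ and $|\det D_\omega\tilde\Psi|\ge2A^{-N}$ at $\eps=0$. Then $|\det D_\omega\tilde\Psi|\ge A^{-N}$ for $|\eps|\le A^{-2N}/C$. For larger $|\eps|$ the required bound is trivial, because $|\Upsilon|\le K$. In the remaining range define
\[
V=(D_\omega\tilde\Psi)^{-1}\partial_\eps\tilde\Psi,\qquad\mathcal Lh=\partial_\eps h-\dive_\omega(hV).
\]
If $g$ is smooth, then $\partial_\eps(g\circ\Psi)=\langle\nabla_\omega(g\circ\Psi),V\rangle$. Since $h$ has compact support in $U$, two integrations by parts give
\[
\Upsilon''(\eps)=\int_Ug(\Psi)\,\mathcal L^2h\,d\omega .
\]
The function $\mathcal L^2h$ involves only the derivatives of $\tilde\Psi$ bounded above, so $|\mathcal L^2h|\le KA^C$. Hence
\[
|\Upsilon(\eps)+\Upsilon(-\eps)-2\Upsilon(0)|\le KA^C\eps^2\sup|g| .
\]
The left hand side is the absolute value of the integral of $g$ against a finite signed measure. The inequality bounds the total variation of that measure, so it holds for all bounded Borel functions $g$. As $A^C\le Ke^{C\delta r^2}$ with new constants, the proof is complete.
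\end{proof}

Put $H(R)=2\sum_j^\pm\int_{r_*}^REJ_j(0,r)\,dr$. This number depends on $\Lambda$, but not on $\eps$. Lemmas~\ref{cones} and~\ref{smooth} together give the following expansion, in which there is no term of order $\eps^0$.

\begin{theorem}\label{odd}
For $R\ge C$, $0<\eps\le\delta'$ and $\Lambda\ge1/\eps$,
\[
\big|EG(R)-\eps^{-1}H(R)\big|\le C\Lambda^de^{-R^2/C}+K\Lambda^qR^{d+1}\big(\eps^\vartheta+\eps\, e^{C\delta R^2}\big).
\]
\end{theorem}

\section{Application to the lower intrinsic volumes}\label{negative}
We can now prove Theorem~\ref{main}(ii).

\begin{theorem}
If $0\le q\le d-3$ and $f$ is admissible, then $\Err_q(f)\ge1$.
\end{theorem}

\begin{proof}
Suppose that $\mathcal E=\Err_q(f)<1$, and choose $p$ with $p(1-\mathcal E)\ge4$. Let $\eps_0\to0$ and put
\[
\Lambda=\eps_0^{-2},\qquad R_0=\big\lceil C_1\sqrt{\log(1/\eps_0)}\,\big\rceil,\qquad\eps\in\{\eps_0,\,3p\eps_0\}.
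\]
First choose $C_1$ so large that the term $C\Lambda^de^{-R_0^2/C}$ in Theorems~\ref{poly} and~\ref{odd} tends to zero. This choice does not depend on $\delta$. Next choose $\delta$ so small that $e^{C\delta(R_0+q)^2}\le\eps_0^{-1/2}$ for small $\eps_0$, where $C$ is the constant of Theorem~\ref{odd}. Finally fix $\delta'$ and the densities. All error terms below are uniform in the random parameters.

The set $D_j\times[0,1]^{d-3-q}$ lies within bounded distance of a segment of length $C/\eps$, so its intrinsic volumes are at most $C/\eps$. The formula $V_q(A\times B)=\sum_iV_i(A)V_{q-i}(B)$ then gives
\[
V_q(X_j)=\Lambda^q(1+o(1)).
\]
Keep the polytopes fixed for a moment and let $R\to\infty$. By the definition of $\mathcal E$, all limit points of $R^{-q}F(RX_j)$ lie between $(1-\mathcal E)V_q(X_j)$ and $(1+\mathcal E)V_q(X_j)$. So the polynomial $G_\infty$ of Theorem~\ref{poly} has degree at most $q$. Its coefficient $a_q$ of $R^q$ satisfies
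\[
2-o(1)\le p(1-\mathcal E)-(1+\mathcal E)-o(1)\le\Lambda^{-q}a_q\le2p+o(1).
\]
Let $\mathsf D$ again be the forward difference in $R$. Theorem~\ref{poly} gives $\mathsf D^qG(R_0)=q!\,a_q+o(1)$. Taking expectations and applying Theorem~\ref{odd} at $R_0,\dots,R_0+q$, we obtain, for small $\eps_0$,
\[
1\le\frac{\mathsf D^qH(R_0)}{q!\,\Lambda^q\,\eps}\le2p+1 .
\]
This holds for both $\eps=\eps_0$ and $\eps=3p\eps_0$, with the same $H$, $R_0$ and $\Lambda$. Hence $3p\le2p+1$, which is false because $p\ge4$.
\end{proof}

\section{Discussion}
On convex bodies, Gaussian blur adds exactly two intrinsic volumes to the one that black-and-white images provide. The proofs indicate why the line is drawn there. The intrinsic volume $V_q$ of a polytope is carried by its $q$-faces, and across such a face the polytope is a cone of dimension $d-q$. Convex cones of dimension at most two depend on finitely many parameters, so a fixed window can identify them. From dimension three on, a cone can have more parameters than the window has pixels. Theorem~\ref{bounded} shows that the obstruction disappears when both the complexity and the sharpness of the cones are bounded.

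The results have limits. The non-existence theorem is proved for piecewise H\"older weights, and we do not know whether it extends to all the Borel weights allowed in \cite{sv}. Its proof uses the standing requirement that weights vanish near the zero configuration, and it uses polytopes with arbitrarily sharp tips. It leaves open whether $V_q$, $1\le q\le d-3$, can be estimated without bias on convex bodies with a bounded ratio of diameter to inradius. Both parts of Theorem~\ref{main} use the Gaussian form of the PSF.

Finally, the estimators of Section~\ref{positive} settle a question of existence. They assume exact grey-values, and the window obtained from Khovanskii's bound is very large. Any Lipschitz interpolation rule that is exact for blurred wedges can replace $I$ in the proof of Theorem~\ref{pos}. Finding such a rule on a small window is the natural next step towards a practical estimator of the integrated mean curvature for objects with edges.

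\end{document}
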